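\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Om}{\mathrm{O}^-}
\newcommand{\BG}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\title[Uniform asymptotics and complex moments]{Uniform Asymptotics and Complex Moments for Derivatives of Random Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the $k$th moment of the $m$th derivative of the characteristic polynomial over $\USp(2N)$, $\SO(2N)$ and $\Om(2N)$, uniformly in $k$, $m$ and $N$. The estimate is an asymptotic formula as soon as one of $k$ and $m$ is $o(N^{1/3})$, however large the other may be. For the first nontrivial derivative in each family we also give an explicit series for the complex moments. The leading constant is meromorphic in the whole $k$-plane, and its poles show that it has no finite expression in Barnes $G$-functions. This answers a question of Altu\u{g}, Bettin, Petrow, Rishikesh and Whitehead.
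\end{abstract}

\maketitle

\section{Introduction}

Since the work of Katz and Sarnak \cite{KaS} and of Keating and Snaith \cite{KS}, characteristic polynomials of random matrices have been the standard model for families of $L$-functions. Write $\Lambda_A(x)=\det(I-xA)$. The central derivatives in a symplectic or orthogonal family correspond to the Haar averages
\[
M_k(\G(2N),m):=\int_{\G(2N)}|\Lambda_A^{(m)}(1)|^k\,dA,\qquad \G\in\{\USp,\SO,\Om\}.
\]
The derivatives have constant sign on each of these spaces, so the absolute value is harmless. To treat the three cases together, we put
\[
(a,m_0)=(\tfrac12,0),\ (-\tfrac12,0),\ (\tfrac12,1)\quad\text{for}\quad \G=\USp,\ \SO,\ \Om,\qquad \theta=\frac{k(k+2a)}2 .
\]

The case $m=m_0$ is a Selberg integral \cite{KS}. For $\USp$ and $\SO$,
\begin{equation}\label{selberg}
M_k(\G(2N),0)=4^{Nk}\prod_{j=1}^{N}\frac{\Gamma(k+a+j)\,\Gamma(N+2a+j)}{\Gamma(a+j)\,\Gamma(N+k+2a+j)},
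\end{equation}
while $M_k(\Om(2N),1)=2^kM_k(\USp(2N-2),0)$. For fixed $k$, the product \eqref{selberg} is asymptotic to $g_k(2N)^\theta$, where
\[
g_k=\pi^{k/2}\,2^{-k(k+3a-1/2)}\frac{\BG(a+1)}{\BG(k+a+1)}
\]
and $\BG$ is the Barnes $G$-function.

Following the treatment of the unitary group by Conrey, Rubinstein and Snaith \cite{CRS}, Altu\u{g}, Bettin, Petrow, Rishikesh and Whitehead \cite{ABPRW} proved that
\begin{equation}\label{old}
M_k(\G(2N),m)\sim b_k(\G,m)\,(2N)^{\theta+(m-m_0)k}
\end{equation}
for $m=m_0+2$ and each positive integer $k$. Their constant is a derivative of a $k\times k$ determinant. They asked for formulae for the complex moments, and whether $b_k$, like $g_k$, can be written in terms of Barnes functions.

Andrade and Best \cite{AB} extended \eqref{old} to every $m$, still for integer $k$. Assiotis, Gunes, Keating and Wei \cite{AGKW} found the leading term of joint moments with nonnegative real exponents, under a restriction in the orthogonal case, and identified the underlying Painlev\'e equation. Assiotis, Bothner, Keating, Simm and Wei \cite{ABKSW} obtained convergence and a Painlev\'e representation for joint moments of the polynomial and its second derivative in a larger range, which includes complex exponents. In all of these results, the exponent and the order of the derivative are fixed as $N\to\infty$.

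Our first theorem lets both of them vary with $N$.

\begin{theo}\label{uniform}
The formula \eqref{old} holds, with $b_k(\G,m)>0$, for all fixed real $k\ge0$ and $m\ge m_0$. Moreover, there is an absolute constant $c>0$ with the following property. Let $k\ge0$ be real, let $m_0\le m\le 2N$, and suppose that $\kappa:=\min(k,m)$ satisfies $1+\kappa\le cN$. Then
\begin{multline*}
M_k(\G(2N),m)=\frac{b_k(\G,m)}{b_k(\G,m_0)}\,M_k(\G(2N),m_0)\left(\frac{(2N-m_0)!}{(2N-m)!}\right)^{k}\\
\times\Big(1-\frac m{4N}\Big)^{-\kappa(\kappa\pm1)/2}\exp\left(O\Big(\frac{(1+\kappa)^3}{N}\Big)\right).
\end{multline*}
The sign is $+$ for $\USp$ and $-$ for $\SO$ and $\Om$, and the implied constant is absolute.
\end{theo}

For the derivatives considered in \cite{ABPRW}, and for any fixed $m$, the relative error is thus $O(1/N)$ uniformly on the whole half-line $k\ge0$. For fixed $k$ it is $O(1/N)$ uniformly over all derivatives of the polynomial. When both $k$ and $m$ exceed $N^{1/3}$, the theorem estimates only the logarithm of the moment, and we do not obtain an asymptotic formula.

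Theorem~\ref{uniform} determines the exact range of \eqref{old} in each parameter, and the growth of the constants.

\begin{corol}\label{range}
Let $N\to\infty$. For fixed $m$, the formula \eqref{old} holds with $k=k(N)\ge0$ if and only if $k=o(N^{1/3})$. If $k^3/N\to t<\infty$, the ratio of its left side to its right side tends to $e^{t/4}$. For fixed $k>0$, it holds with $m=m(N)\le 2N$ if and only if $m=o(N^{1/2})$.
\end{corol}

\begin{corol}\label{growth}
Let $\G=\USp$ or $\SO$. With the other parameter fixed, we have
\[
b_k(\G,m)\sim e^{m(m-1)/4}\,2^{-mk}g_k\quad(k\to\infty),\qquad b_k(\G,m)\sim(2m)^{-\theta}\quad(m\to\infty).
\]
\end{corol}

The third family is covered by the identity $b_k(\Om,m)=(2m)^kb_k(\USp,m-1)$, which our proof also gives. It agrees with \cite{AB}; the factor $3$ in the corresponding formula of \cite{ABPRW} should be $3^k$.

We turn to complex moments. For $\nu\in\C\setminus\Z$, consider all pairs of finite sets
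\[
I\subset\{0,1,2,\dots\},\qquad J\subset\{1,2,\dots\}\cup\{\nu+1,\nu+2,\dots\},\qquad |I|=|J|.
\]
To such a pair we attach $\delta=\sum_{i\in I}i+\sum_{z\in J}z$ and
\begin{align*}
C(I,J)&=\det\Big(\frac1{i+z}\Big)_{i\in I,\,z\in J}^{2}\ \prod_{i\in I}\frac{(-1)^i}{i!^2\,\Gamma(\nu+1+i)}\ \prod_{z\in J}\operatorname*{Res}_{\zeta=z}\frac{\Gamma(1-\zeta)\Gamma(\nu+1-\zeta)}{\Gamma(\zeta)},\\
\gamma_n(I,J)&=\prod_{i\in I}\frac{\Gamma(n+\nu+a+1+i)}{\Gamma(n-i)}\ \prod_{z\in J}\frac{\Gamma(n+z)}{\Gamma(n+\nu+a+1-z)}.
\end{align*}
Both equal $1$ for the empty pair. We also need the discrete set
\[
\mathcal E=\Big\{-\frac{r(r+a)+j}{r-1}:\ r,j\in\Z,\ r\ge2,\ j\ge0\Big\}\setminus\big(\Z+\tfrac12\big).
\]

\begin{theo}\label{exact}
Let $m=m_0+2$, $N\ge3$, $n=N-m_0$ and $B=2n(N-1)$. As functions of $k$, both $M_k(\G(2N),m)$ and $b_k(\G,m)$ continue meromorphically to $\C$. Their poles are simple and lie in $\mathcal E$. For $k\notin\mathcal E\cup(\Z+\frac12)$ and $\nu=k+a$, they are given by the absolutely convergent series
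\begin{align}
M_k(\G(2N),m)&=M_k(\G(2N),m_0)\Big(\frac{3^{m_0}B}2\Big)^k\sum_{I,J}\frac{C(I,J)\gamma_n(I,J)}{B^{\delta}}\,\frac{\Gamma(\delta-k)}{\Gamma(-k)},\label{seriesN}\\
b_k(\G,m)&=g_k\Big(\frac{6^{m_0}}4\Big)^k\sum_{I,J}\frac{C(I,J)}{2^{\delta}}\,\frac{\Gamma(\delta-k)}{\Gamma(-k)}.\label{seriesb}
\end{align}
Furthermore, $(2N)^{-\theta-2k}M_k(\G(2N),m)\to b_k(\G,m)$ locally uniformly on $\C\setminus\mathcal E$.
\end{theo}

This series settles the question about Barnes functions in the negative.

\begin{theo}\label{barnes}
For every prime $q\ge5$, the function $b_k(\G,m_0+2)$ has a pole at
\[
k=-\frac{(q+1)(q+1+a)}q.
\]
Consequently, there is no open interval of real $k$ on which it equals an expression formed by finitely many additions and multiplications from entire functions of $k$ and complex powers of functions $\alpha k+\beta$, $\Gamma(\alpha k+\beta)$ and $\BG(\alpha k+\beta)$, where $\alpha,\beta\in\C$.
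\end{theo}

As in \cite{AGKW}, we begin by passing to a Jacobi ensemble. For Theorem~\ref{uniform}, we couple consecutive dimensions by the Dixon--Anderson distribution. Interlacing couplings were used for circular ensembles by Assiotis, Keating and Warren \cite{AKW} and by Assiotis, Gunes and Soor \cite{AGS}. Here the coupling gives an exact formula for the ratio of two consecutive moments. We estimate this ratio by integration by parts, in the manner of Johansson \cite{J}.

For Theorem~\ref{exact}, we write the moment as an integral of the Hankel determinant of Chen and Dai \cite{CD}, as is done in \cite{ABKSW}. Our expansion of this determinant is of the kind found for Painlev\'e $\tau$-functions in \cite{GIL,GL}. We derive it directly.

\section{Some lemmas}

Up to and including Lemma~\ref{largek}, the exponent $k\ge0$ is real, $K=k+1$ and $\nu=k+a$. Implied constants are absolute unless indicated. We write $[d]_j=d(d-1)\cdots(d-j+1)$, $\Delta$ for the Vandermonde determinant, and $e_j$ for the elementary symmetric polynomials.

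Given an integer $d\ge2$, set $D=d/2$, $n=\lfloor D\rfloor$ and $b=d-2n-\frac12\in\{\pm\frac12\}$. Let $\E_d$ be the expectation for the probability density on $(0,1)^n$ proportional to
\[
\Delta(x)^2\prod_i x_i^\nu(1-x_i)^b.
\]
The variables $u_i=(1-x_i)/x_i$ then have density proportional to $\Delta(u)^2\prod u_i^b(1+u_i)^{1/2-\nu-d}$. Define
\[
F_d(u)=\sum_{0\le j\le m/2}\frac{[m]_{2j}}{[d]_{2j}}e_j(u),\qquad R_d=\E_dF_d^k\quad(d\ge m),\qquad R_d^*=\E_dF_{d-1}^k\quad(d>m).
\]
These averages are finite because $1\le F_d\le\prod x_i^{-1}$, and likewise for $F_{d-1}$.

\begin{lemma}\label{reduction}
We have
\begin{align*}
M_k(\SO(2N),m)&=M_k(\SO(2N),0)\,\big(2^{-m}[2N]_m\big)^kR_{2N},\\
M_k(\USp(2N),m)&=M_k(\USp(2N),0)\,\big(2^{-m}[2N]_m\big)^kR^*_{2N+1},\\
M_k(\Om(2N),m+1)&=M_k(\Om(2N),1)\,\big((m+1)2^{-m}[2N-1]_m\big)^kR_{2N-1}.
\end{align*}
\end{lemma}

\begin{proof}
Let $e^{\pm i\vartheta_j}$ be the $N-m_0$ nontrivial pairs of eigenvalues. By Weyl's formula, the numbers $x_j=\sin^2(\vartheta_j/2)$ have density proportional to $\Delta(x)^2\prod x_j^a(1-x_j)^a$. Each pair contributes the factor $4x_j((1+z/2)^2+u_jz^2/4)$ to $\Lambda_A(1+z)$. Hence $\Lambda_A^{(m_0)}(1)$ is a constant multiple of $\prod x_j$, and
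\begin{equation}\label{taylor}
\Lambda_A(1+z)=\Lambda_A^{(m_0)}(1)\,z^{m_0}\sum_je_j(u)(z/2)^{2j}(1+z/2)^{2N-m_0-2j}.
\end{equation}
The $m$th derivative of $(z/2)^{2j}(1+z/2)^{d-2j}$ at $0$ is $2^{-m}[d]_m[m]_{2j}/[d]_{2j}$. This gives all three formulae.
\end{proof}

If $m\le1$ then $F_d=1$. In Lemmas~\ref{step}--\ref{conc} we assume $2\le m<d$. Put
\[
p_i=u_i\frac{\partial}{\partial u_i}\log F_{d-1}(u_1,\dots,u_n)\in[0,1],\qquad P=\sum_ip_i\le\frac m2 .
\]
Let $(w_0,\dots,w_n)$ be a Dirichlet vector with parameters $(D-n,1,\dots,1)$, independent of $u$, with $w_0=0$ if $d$ is even. Averaging over $w$ alone, define $\Phi=\Phi(u)$ by
\[
e^{\Phi}=\E_w\left(\frac{1-\sum_{i\ge1}w_ip_i}{1-P/D}\right)^k.
\]
Finally, let $\Q$ be the weighted expectation $\Q[g]=\E_d[gF_d^k]/R_d$.

\begin{lemma}\label{step}
We have $R_{d-1}/R_d=\Q[e^\Phi]$ and $R_d^*/R_d=\Q[(1-P/D)^{-k}]$.
\end{lemma}

\begin{proof}
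We use the theorem of Dixon and Anderson \cite[\S4.2]{F}. If $y_0<\dots<y_r$ and $w$ is Dirichlet with parameters $\alpha_i>0$, then the zeros $z_1<\dots<z_r$ of $\sum w_i/(z-y_i)$ interlace with the $y_i$ and have density
\begin{equation}\label{DA}
\frac{\Gamma(\sum\alpha_i)}{\prod\Gamma(\alpha_i)}\prod_{i<j}(y_j-y_i)^{1-\alpha_i-\alpha_j}\,|\Delta(z)|\prod_{i,l}|z_l-y_i|^{\alpha_i-1}.
\end{equation}
Let $u'_l$ be the zeros of $w_0/z+\sum_{i\ge1} w_i/(z-u_i)$, and let $x'_l=1/(1+u'_l)$. By \eqref{DA}, the interlacing pair $(x,x')$ has density proportional to $|\Delta(x)\Delta(x')|$ times
\begin{align*}
&\prod_i x_i^{\nu+n-1}(1-x_i)^{-1/2}\prod_l(x_l')^{-n}&&(d=2n),\\
&\prod_i x_i^{\nu+n-1/2}\prod_l(x_l')^{-n-1/2}(1-x_l')^{-1/2}&&(d=2n+1).
\end{align*}
Integrate out $x$, using the fact that \eqref{DA} has total mass one. In the first case the nodes are $0,x',1$, with parameters $\nu+n,1,\dots,1,\frac12$. In the second they are $0,x'$, with parameters $\nu+n+\frac12,1,\dots,1$. In both cases the result is proportional to $\Delta(x')^2\prod(x_l')^\nu(1-x_l')^{-b}$, which is the density defining $\E_{d-1}$.

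Comparing zeros and constant terms, we have
\[
\prod_l(1+tu_l')=\prod_i(1+tu_i)\cdot\Big(1-\sum_{i\ge1}\frac{w_itu_i}{1+tu_i}\Big).
\]
Thus $e_j(u')=e_j(u)-\sum w_iu_i\,\partial e_j/\partial u_i$, and $F_{d-1}(u')=F_{d-1}(u)(1-\sum w_ip_i)$. On the other hand, $[d-1]_{2j}/[d]_{2j}=1-j/D$ gives $F_d(u)=F_{d-1}(u)(1-P/D)$. Both assertions follow.
\end{proof}

We next estimate $\Phi$ for fixed $u$. Let $h(t)=t-\log(1+t)\ge0$.

\begin{lemma}\label{dirichlet}
If $k\ge1$, then $0\le\Phi\le\sum_ih\big(kp_i/(D-P)\big)$. For any $k\ge0$, if $P\le3D/4$ and $K/d$ is sufficiently small, then
\begin{equation}\label{Phi}
\Phi=\binom k2\frac{\sum p_i^2-P^2/D}{(D-P)^2}+O\Big(\frac{K^3}{d^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $w_i=\xi_i/\xi$, where the $\xi_i$ are independent gamma variables with shapes $(\alpha_i)=(D-n,1,\dots,1)$. Their sum $\xi$ is independent of $w$. In particular, $\E w_i=1/D$ and $\E[\xi_i\mid w]=Dw_i$ for $i\ge1$. Jensen's inequality gives $\Phi\ge0$ for $k\ge1$. With $t_i=kp_i/(D-P)$, it also gives
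\[
e^\Phi\le\E\, e^{\sum t_i(1-Dw_i)}\le\E\, e^{\sum t_i(1-\xi_i)}=e^{\sum h(t_i)}.
\]

For \eqref{Phi}, consider $X=\sum q_i\xi_i$ with $0\le q_i\le1$, mean $\mu_1\ge D/4$ and variance $\mu_2$. We claim that
\begin{equation}\label{gam}
\log\E(X/\mu_1)^k=\binom k2\frac{\mu_2}{\mu_1^2}+O(K^3/d^2).
\end{equation}
Put $Z=X/\mu_1-1$, so that $(X/\mu_1)^k=e^{kZ}e^{-kh(Z)}$. First,
\[
\log\E e^{kZ}=\sum\alpha_ih(-kq_i/\mu_1)=\frac{k^2\mu_2}{2\mu_1^2}+O(K^3/d^2).
\]
Let $\E'$ be the expectation weighted by $e^{kZ}$. This weighting replaces $q_i$ by $q_i/(1-kq_i/\mu_1)$ in the law of $X$. So $Z$ now has mean $O(k/d)$, variance $\mu_2/\mu_1^2+O(k/d^2)$, and $r$th cumulant $O_r(d^{1-r})$ for $r\ge2$. Also $\E'(1+Z)^{-4}\ll1$, since $\gg d$ of the $q_i$ exceed $1/8$. We have
\[
h(Z)=\frac{Z^2}2-\frac{Z^3}3+O\Big(Z^4+\frac{Z^4}{1+Z}\Big),\qquad h(Z)\le Z^2+\frac{Z^2}{1+Z}.
\]
Therefore, by Cauchy--Schwarz,
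\[
\E'h(Z)=\frac{\mu_2}{2\mu_1^2}+O(K^2/d^2),\qquad\E'h(Z)^2\ll d^{-2}+k^4d^{-4}.
\]
Since $h\ge0$,
\[
0\le\log\E'e^{-kh(Z)}+k\E'h(Z)\le\min\big(k^2\E'h(Z)^2,\ k\E'h(Z)\big).
\]
The first bound is $O(K^3/d^2)$ if $k\le\sqrt d$, and the second is if $k>\sqrt d$. This proves \eqref{gam}.

Now take $q_0=1$ and $q_i=1-p_i$. Then $\mu_1=D-P$, $\mu_2=D-2P+\sum p_i^2$, and $e^\Phi=\E(X/\mu_1)^k/\E(\xi/D)^k$. Applying \eqref{gam} to $X$ and to $\xi$ gives \eqref{Phi}.
\end{proof}

Each $p_i$ depends on all the variables. We compare it with a function of $x_i$ alone. Set
\[
\omega=\frac m{2d},\qquad s=\Big(\frac\omega{1-\omega}\Big)^2<1,\qquad v(x)=\frac{s(1-x)}{x+s(1-x)},\qquad v_i=v(x_i)=\frac{su_i}{1+su_i},
\]
and
\[
T=\sum v_i,\qquad V=\sum v_i(1-v_i),\qquad Y=T-\frac m4,\qquad Y'=V-\frac{m(1-\omega)}8 .
\]

\begin{lemma}\label{compare}
For every $u\in(0,\infty)^n$, we have $\sum_i|p_i-v_i|\ll1+|Y|$.
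\end{lemma}

\begin{proof}
Write $F_{d-1}=\sum c_je_j$, and put $r_j=c_{j+1}/c_j$. Thus $r_{\lfloor m/2\rfloor}=0$, and for smaller $j$,
\[
r_j=\frac{(m-2j)(m-2j-1)}{(d-2j-1)(d-2j-2)}.
\]
This sequence is nonincreasing, and $r_0\le m^2/(d-1)^2\ll s$. Choose a random set $S\subset\{1,\dots,n\}$ with probability proportional to $c_{|S|}\prod_{l\in S}u_l$. Then $i\in S$ with probability $p_i$, and $\E|S|=P$.

Fix $i$, and let $H$ be $|S|$ conditioned on $i\notin S$. Its weights are $c_je_j'$, where $e_j'$ is $e_j$ with $u_i$ omitted. We have
\begin{equation}\label{si}
p_i=\frac{s_iu_i}{1+s_iu_i},\qquad s_i=\E r_H\le\frac{m^2}{(d-1)^2},\qquad p_i-v_i=\Big(\frac{s_i}s-1\Big)v_i(1-p_i).
\end{equation}
Conditioned on $i\in S$, the weights of $|S|$ are $c_je_{j-1}'$, and those of $|S|-1$ are $r_jc_je_j'$. By Newton's inequalities, $(j+1)e_{j+1}'/e_j'$ is nonincreasing. So $e_{j-1}'/e_j'$ increases while $r_j$ decreases, and hence
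\[
\E H\le\E\big[\,|S|\ \big|\ i\in S\big]\le\E H+1.
\]
Next, $\lambda(j)=(j+1)r_je_{j+1}'/e_j'$ is nonincreasing, so that
\[
\E[H(H-1)]=\E[H\lambda(H)]\le\E H\cdot\E\lambda(H)=(\E H)^2.
\]
These two inequalities give
\begin{equation}\label{H}
|\E H-P|\le1,\qquad\E(H-P)^2\le m.
\end{equation}

Since $\sum|p_i-v_i|\le P+T\le m+|Y|$, we may assume that $m$ is large and $|Y|\le m/10$. The function $\varrho(t)=((m-2t)/(d-2t))^2$ decreases on $[0,m/2]$, and $\varrho(m/4)=s$. On $[0,7m/16]$ we have $\varrho^{(l)}\ll sm^{-l}$ for $l\le2$, and $r_j=\varrho(j)+O(s/m)$.

If $P\le3m/8$, it follows that
\[
r_j=\varrho(P)+\varrho'(P)(j-P)+O\big(s/m+s(j-P)^2/m^2\big)
\]
for all $j\le m/2$; the estimate is trivial when $j>7m/16$. By \eqref{H}, we get $s_i=\varrho(P)+O(s/m)$. If $P>3m/8$, then $H<m/4$ with probability $O(1/m)$, so $s_i\le s+O(s/m)$.

Summing the last identity in \eqref{si}, we find that $P\ge m/4$ implies $P\le T+O(1)$, and that $P\le m/4$ implies $P\ge T-O(1)$. Hence $|P-m/4|\le|Y|+O(1)$. In particular $P\le3m/8$, and so $|s_i/s-1|\ll(1+|Y|)/m$. The lemma now follows from \eqref{si}.
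\end{proof}

The next two lemmas rest on integration by parts. Consider a probability density on $(0,1)^n$ proportional to
\begin{equation}\label{W}
\Delta(x)^2\,e^{W(x)}\prod_i x_i^a(1-x_i)^b,
\end{equation}
where $W$ is smooth, and $e^W$ and $x_i\partial_iW$ are bounded. Here $\partial_i=\partial/\partial x_i$. If $f\in C^1[0,1]$ vanishes at both endpoints and $g\in C^1([0,1]^n)$, then
\begin{equation}\label{ibp}
\E[g\,\mathcal Af]=-\E\sum_if(x_i)\partial_ig,
\end{equation}
where
\[
\mathcal Af=\sum_{i,j}f[x_i,x_j]+\sum_if(x_i)\Big(\frac a{x_i}-\frac b{1-x_i}+\partial_iW\Big).
\]
We have written $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$.

The measure $\Q$ has the form \eqref{W}, with $W=k\log(F_d\prod x_i)$. As in \eqref{si}, $F_d\prod x_l$ is, as a function of $x_i$, proportional to $x_i+\tilde s_i(1-x_i)$, where $0\le\tilde s_i\le m^2/d^2$. Thus for $\Q$,
\begin{equation}\label{force}
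\partial_iW=\frac k{x_i+\tilde s_i/(1-\tilde s_i)}\in\Big[0,\frac k{x_i}\Big].
\end{equation}

\begin{lemma}\label{conc}
Let $\Y=1+|Y|+|Y'|$. Then $\log\Q[e^{t\Y}]\ll tK$ for $0\le t\le\frac12$.
\end{lemma}

\begin{proof}
Take $f(x)=xv(x)$ and $f_1(x)=s\,\partial f/\partial s=xv(x)(1-v(x))$. Direct calculation gives
\[
f[x,y]=v(x)v(y)-s(1-v(x))(1-v(y)),\qquad \frac{f(x)}{1-x}=s(1-v(x)).
\]
Let $U=T+\sqrt s\,(n-T)$, so that $U\ge\max(T,\sqrt s\,n)$ and $\sqrt s\,n\asymp m$. By \eqref{force} and $0\le f_1\le f$,
\begin{align*}
\mathcal Af&=T^2-s(n-T)^2+O(KU),\\
\mathcal Af_1&=2V\big(T+s(n-T)\big)-s(n-T)^2+O(KU).
\end{align*}
It follows that
\begin{equation}\label{loops}
\frac{\mathcal Af}U=\frac Y{1-\omega}+O(K),\qquad\frac{\mathcal Af_1}U=\frac{Y'}{1-\omega}+O(K+|Y|).
\end{equation}
For the first formula, factor the difference of squares and use $\omega n=m/4+O(1)$. For the second, if $|Y|\le m$, substitute $T=\omega n+O(1+|Y|)$ and use $V\le T\ll m$. If $|Y|>m$, both sides are $O(K+|Y|)$.

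We have $f|v'|\le v$, and the derivatives $\partial_iT$, $\partial_iV$, $\partial_iU$ are at most $|v'(x_i)|$ in absolute value. Apply \eqref{ibp} to $f$ with $g=\sinh(\lambda Y)/U$, where $\lambda\ge1$ is fixed, and to $f_1$ with $g=\sinh(Y')/U$. By \eqref{loops},
\[
\Q\big[|Y|e^{\lambda|Y|}\big]\ll_\lambda K\,\Q\big[e^{\lambda|Y|}\big],\qquad\Q\big[|Y'|e^{|Y'|}\big]\ll\Q\big[(K+|Y|)e^{|Y'|}\big].
\]
Because $e^\eta\ge e^\xi+(\eta-\xi)e^\xi$, an inequality $\Q[\xi e^\xi]\le\Q[\eta e^\xi]$ implies $\Q[e^\xi]\le\Q[e^\eta]$. We obtain first $\log\Q[e^{\lambda|Y|}]\ll_\lambda K$, and then $\log\Q[e^{|Y'|}]\ll K$. H\"older's inequality completes the proof.
\end{proof}

When $k$ is large we use instead the lower bound in \eqref{force}, which pushes the $x_i$ away from $0$.

\begin{lemma}\label{largek}
Suppose that in \eqref{W} we have $\partial_iW\ge\lambda/(x_i+\sigma)$ for all $i$, where $\lambda\ge6$ and $\sigma>0$. Let $\phi(x)=(1-x)/(x+\sigma)$ and $S_r=\sum\phi(x_i)^r$. Then
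\[
\E S_1\ll\frac{n^2}\lambda,\qquad\E S_2\ll\frac{n^3}{\lambda^2}+\frac{n^4}{\lambda^3}.
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=x/(x+\sigma/\lambda)$ and $\eta=1-\chi$. Then
\[
(x+\sigma)\Big(\chi'-\frac\chi{2x}+\frac{\lambda\chi}{x+\sigma}\Big)=\lambda\Big(\eta^2-\frac32\eta+1\Big)+\chi\cdot\Big(\eta-\frac12\Big)\ge\frac{7\lambda}{16}-\frac12\ge\frac\lambda3 .
\]
Let $f$ be smooth and nonincreasing on $[0,1]$, with $f(1)=0$. Then $(\chi f)[x,y]\ge f[x,y]$ and $(\chi f)'\ge f'+\chi'f$. Since $a\ge-\frac12$ and $b\le\frac12$,
\[
\mathcal A(\chi f)\ge\frac\lambda3\sum_i\frac{f(x_i)}{x_i+\sigma}+\sum_{i,j}f[x_i,x_j]-\frac12\sum_i\frac{f(x_i)}{1-x_i}.
\]
For $f=1-x$, the right side is $\lambda S_1/3-n^2-n/2$. So \eqref{ibp} with $g=1$ gives the bound for $\E S_1$. With $g=S_1$, and using $(1-x)|\phi'|=\phi+\phi^2$, it gives
\[
\frac\lambda3\E S_1^2\le\Big(n^2+\frac n2+1\Big)\E S_1+\E S_2 .
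\]
As $S_2\le S_1^2$, we get $\E S_1^2\ll n^4/\lambda^2$. Finally take $f=(1-x)\phi$, for which $f[x,y]=1-(1+\phi(x))(1+\phi(y))$. With $g=1$ we find $\frac\lambda3\E S_2\le\E S_1^2+(2n+\frac12)\E S_1$.
\end{proof}

The last two lemmas prepare for Theorem~\ref{exact}. In them, $k$ and $\nu$ are independent variables. Put
\[
\mathcal D_n(\nu,t)=\frac1{n!}\int_{(0,1)^n}\Delta(x)^2\prod_ix_i^\nu(1-x_i)^ae^{-t/x_i}\,dx .
\]

\begin{lemma}\label{hankel}
For $t>0$ and non-integral $\nu>-1$,
\[
\mathcal D_n(\nu,t)=\mathcal D_n(\nu,0)\sum_{I,J}C(I,J)\gamma_n(I,J)\,t^\delta .
\]
\end{lemma}

\begin{proof}
By Andr\'eief's identity, $\mathcal D_n$ is, up to sign, the determinant with entries $\int_0^1x^{\nu+i}(1-x)^{a+j}e^{-t/x}dx$ for $0\le i,j<n$. Mellin inversion and the beta integral show that this entry equals
\[
\frac{\Gamma(a+j+1)\,t^i}{2\pi\sqrt{-1}}\int_{\Re\zeta=-n}\frac{\Gamma(-\zeta-i)\Gamma(\nu+1-\zeta)}{\Gamma(\nu+a+j+2-\zeta)}\,t^\zeta\,d\zeta .
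\]
Let $\Pi(\zeta)=\zeta(\zeta+1)\cdots(\zeta+n-1)$ and
\[
\Omega(\zeta)=\frac{\Gamma(1-\zeta)\Gamma(\nu+1-\zeta)}{\Pi(\zeta)\,\Gamma(n+\nu+a+1-\zeta)}.
\]
The integrand is $\Omega(\zeta)t^\zeta$ times two polynomials. One has degree $n-1-i$ and does not depend on $j$; the other has degree $n-1-j$ and does not depend on $i$. By Stirling's formula we may move the contour to $+\infty$, and the residues decay factorially. The Cauchy--Binet formula then gives
\[
\mathcal D_n(\nu,t)=\mathrm{const}\cdot t^{n(n-1)/2}\sum_X\Delta(X)^2\prod_{z\in X}t^z\operatorname*{Res}_{z}\Omega ,
\]
where $X$ runs over the $n$-element subsets of $\{1-n,2-n,\dots\}\cup\{\nu+1,\nu+2,\dots\}$.

Each $X$ is obtained from $X_0=\{1-n,\dots,0\}$ by removing a set $-I$ and adding a set $J$. By Cauchy's determinant formula, the ratio of the terms for $X$ and $X_0$ is
\[
t^\delta\det\Big(\frac1{i+z}\Big)^2\ \prod_{z\in J}\Big(\Pi(z)^2\operatorname*{Res}_z\Omega\Big)\ \prod_{i\in I}\Big(\Pi'(-i)^2\operatorname*{Res}_{-i}\Omega\Big)^{-1}.
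\]
Since $\Pi(z)=\Gamma(n+z)/\Gamma(z)$ and $\Pi'(-i)=(-1)^ii!\,\Gamma(n-i)$, this equals $C(I,J)\gamma_n(I,J)t^\delta$. Pairs for which $I$ has an element $i\ge n$ have $\gamma_n=0$. Every nonempty pair has $\delta>0$, so letting $t\to0$ identifies the constant.
\end{proof}

Denote the sums in \eqref{seriesN} and \eqref{seriesb} by $\Sigma_n(k,\nu)$ and $\Sigma_\infty(k,\nu)$. Note that $B$ is $2n(n-1)$ or $2n^2$. Write each $z\in J$ as $l$ or $\nu+l$, with $l$ a positive integer. Let $r$ be the number of elements of the second kind, and let $\ell=\sum i+\sum l$. Then
\begin{equation}\label{ell}
\delta=\ell+r\nu,\qquad\ell\ge r^2,\qquad\rho:=|I|\le\sqrt{2\ell}.
\end{equation}
For a given $r$, the only pair with $\ell=r^2$ is $I=\{0,\dots,r-1\}$, $J=\{\nu+1,\dots,\nu+r\}$.

\begin{lemma}\label{conv}
On a compact subset of $\C\times(\C\setminus\Z)$, all but finitely many terms of $\Sigma_n(k,\nu)$ are holomorphic, and their sum converges absolutely and uniformly. This holds for each $2\le n\le\infty$. Away from the poles of the terms, $\Sigma_n\to\Sigma_\infty$ locally uniformly.
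\end{lemma}

\begin{proof}
Here $A$ denotes a constant depending on the compact set, which may change from line to line. By \eqref{ell}, we have $\delta-k=\ell+O(\sqrt\ell)$. So the terms with large $\ell$ are holomorphic, and we consider only those. For $0<y<1$ we have $\sum_{I,J}y^\ell\le\prod_{i\ge0}(1+y^i)^3<\infty$. It therefore suffices to bound the terms geometrically in $\ell$.

Fix $n<\infty$, and for the moment allow $A$ to depend on $n$. Only finitely many $I$ occur. The factors attached to an element of $J$ have product $O(l^A/l!)$, and $|\Gamma(\delta-k)|\ll\ell^An^\ell\prod l!$ by the multinomial theorem. The term is thus $O(\ell^A(n/B)^\ell)$, and $n/B\le\frac12$.

We now bound the terms uniformly for large $n$, including $n=\infty$. We may suppose that $i<n$ for all $i\in I$, so that $\rho\le n$. The squared determinant in $C(I,J)$ is at most $A^\rho\rho!^2\le A^\ell$. Hence, by the recurrence for $\Gamma$ and Stirling's formula,
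\[
|C(I,J)|\le\frac{A^\ell}{\prod i!^3\prod l!^3},\qquad|\gamma_n(I,J)B^{-\delta}|\le A^\ell\prod_l\Big(1+\frac ln\Big)^{2l}.
\]
Also $|\Gamma(\delta-k)|\le A^\ell\ell!\le(2A\rho)^\ell\prod i!\prod l!$. Let $j$ run over the at most $2\rho$ nonzero integers $i$ and $l$. For large $n$, the term is at most
\[
\prod_j\Big(A\rho\Big(\frac1j+\frac1n\Big)^2\Big)^j\le4^{-\ell}\prod_j\Big(1+\frac{8A\rho}{j^2}\Big)^j\le4^{-\ell}e^{O(\rho^{3/2})}\ll3^{-\ell}.
\]
Here we used $\rho/n^2\le1/n$, then $1+y^2\le e^{2y}$ for $y\ge0$, and then \eqref{ell}. For each fixed pair, $\gamma_nB^{-\delta}\to2^{-\delta}$ locally uniformly. Dominated convergence finishes the proof.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{uniform}]
By Lemma~\ref{reduction}, it is enough to estimate $R_d$ and $R_d^*$ for $d\ge2N-1$. We use $m$ as in that lemma, so for $\Om$ the order of the derivative is $m+1$. The case $m\le1$ is immediate, so let $2\le m<d$.

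\emph{Small exponents.} Suppose that $K/d$ is sufficiently small. By Lemma~\ref{compare}, we have $P=\omega D+O(\Y)$ and $\sum p_i^2=T-V+O(\Y)$. Hence
\[
\sum p_i^2-P^2/D=\tfrac12D\omega(1-\omega)+O(\Y).
\]
On the event $P\le3D/4$, Lemma~\ref{dirichlet} therefore gives
\begin{equation}\label{good}
\Phi=\Phi_0+O\Big(\frac{K^2\Y+K^3}{d^2}\Big),\qquad\Phi_0=\binom k2\frac m{d(2d-m)}\ge-1 .
\end{equation}
On the complementary event we have $\Y\gg d$, since $\omega<\frac12$. By Lemma~\ref{conc}, that event has $\Q$-probability at most $e^{-c'd}$, with $c'>0$ absolute. Jensen's inequality, conditional on $P\le3D/4$, and the bound $\Q[\Y]\ll K$ now give
\[
\log\Q[e^\Phi]\ge\Phi_0-O(K^3/d^2).
\]

For the upper bound, note that always $e^\Phi\le(1-P/D)^{-k}\le(d/(d-m))^k$. By \eqref{good} and Lemma~\ref{conc},
\[
\log\Q[e^\Phi]\le\Phi_0+O(K^3/d^2)+\log(1+y),\qquad y=\Big(\frac d{d-m}\Big)^ke^{1-c'd}.
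\]
Moreover,
\[
\log(1+y)\le2Ky^{1/(2K)}\ll Ke^{-c'd/(2K)}\sqrt{\frac d{d-m}}\ll\frac{K^3}{d^2}\sqrt{\frac d{d-m}} .
\]
By Lemma~\ref{step}, we conclude that
\begin{equation}\label{onestep}
\log\frac{R_{d-1}}{R_d}=\binom k2\frac m{d(2d-m)}+O\Big(\frac{K^3}{d^{3/2}(d-m)^{1/2}}\Big).
\end{equation}
The same argument applies to $-k\log(1-P/D)$, which equals $-k\log(1-\omega)+O(k\Y/d)$ when $P\le3D/4$. It gives
\begin{equation}\label{star}
\log\frac{R_d^*}{R_d}=-k\log\Big(1-\frac m{2d}\Big)+O(K^3/d).
\end{equation}

For any fixed $k$ and $m$, these estimates hold for all large $d$. So $R_d$ and $R_d^*$ have a common finite limit $R_\infty\ge1$. Together with Lemma~\ref{reduction}, this proves \eqref{old}, with
\begin{equation}\label{bk}
b_k(\G,m)=2^{-mk}g_kR_\infty\quad(\G=\USp,\SO),\qquad b_k(\Om,m+1)=(2m+2)^kb_k(\USp,m).
\end{equation}
Now sum \eqref{onestep} over all dimensions greater than $d$, and compare the main terms with an integral. For $d\ge m$ and $K/d$ small, we obtain
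\begin{equation}\label{sum}
\log\frac{R_d}{R_\infty}=-\binom k2\log\Big(1-\frac m{2d}\Big)+O(K^3/d).
\end{equation}

If $k\le\max(m,12)$, then $K\ll1+\kappa$, and the theorem follows from \eqref{star}--\eqref{sum} and Lemma~\ref{reduction}. Indeed, changing $d$ or $m$ by one in the logarithms costs $O(K^2/N)$. Replacing $k$ by $\kappa$ in their coefficients has an effect only when $k$ and $m$ are both bounded, and then it costs $O(1/N)$.

\emph{Large exponents.} Suppose that $k>\max(m,12)$. Then $m\le\kappa\le m+1$, and by taking $c$ small we may assume $m\le d/2$ and $d\ge16$. Put $\sigma=2m^2/d^2$ and $\tau=4k\sigma/d$, and define $\phi$ as in Lemma~\ref{largek}. Both $s_i/(1-s_i)$ and $\tilde s_i/(1-\tilde s_i)$ are at most $\sigma$. So \eqref{si} and \eqref{force} give
\[
p_i\le\sigma\phi(x_i),\qquad\partial_iW\ge\frac k{x_i+\sigma}.
\]
Since $D-P\ge d/4$, Lemma~\ref{dirichlet} shows that
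\[
0\le\Phi\le\Psi_1:=\sum_ih(\tau\phi(x_i))\le\tau^2S_2 .
\]
We also have $0\le-k\log(1-P/D)\le kP/(D-P)\le\Psi_2:=\tau S_1$.

Let $\Psi$ be either $\Psi_1$ or $\Psi_2$. Then
\[
|\partial_i\Psi|\le\frac{\tau(1+\sigma)}{(x_i+\sigma)^2}\le\frac k{2(x_i+\sigma)}.
\]
Thus the measure $\Q'$, obtained by weighting $\Q$ by $e^\Psi$, satisfies the hypothesis of Lemma~\ref{largek} with $\lambda=k/2$. By Jensen's inequality, $\log\Q[e^\Psi]=-\log\Q'[e^{-\Psi}]\le\Q'[\Psi]$. Lemmas~\ref{step} and~\ref{largek} now give
\[
0\le\log\frac{R_{d-1}}{R_d}\ll\frac{m^4}{d^3}+\frac{m^4}{kd^2}\ll\frac{m^3}{d^2},\qquad0\le\log\frac{R_d^*}{R_d}\ll\frac{m^2}d .
\]
Hence $R_d$ and $R_d^*$ both equal $R_\infty\exp(O(m^3/d))$. In this range the factor $(1-m/4N)^{-\kappa(\kappa\pm1)/2}$ is itself $\exp(O(m^3/N))$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{range}]
For $\USp$ and $\SO$, let $L(k)=\log\big(M_k(\G(2N),0)/(g_k(2N)^\theta)\big)$. By \eqref{selberg}, $L(k)$ differs by a quadratic polynomial in $k$ from
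\[
\log\frac{\BG(N+k+a+1)\,\BG(N+k+2a+1)}{\BG(2N+k+2a+1)} .
\]
Since $(\log\BG)'''(z)=1/z+O(|z|^{-2})$ for $\Re z\ge1$, we have
\[
L'''(k)=\frac2{N+k}-\frac1{2N+k}+O(|N+k|^{-2}).
\]
Also $L(0)$, $L(1)$ and $L(2)$ are $O(1/N)$, directly from \eqref{selberg}. Interpolation at these three points shows that $L(k)=O(1/N)$ for bounded complex $k$. For real $k\ge0$ it gives
\[
L(k)=\binom k3L'''(\xi)+O\big((1+k)^2/N\big)\quad\text{for some }0\le\xi\le\max(k,2).
\]
If $k=O(N^{1/3})$, this is $k^3/(4N)+o(1)$. If $k\gg N^{1/3}$, the main term is $\gg k^3/(N+k)\gg1$ and dominates the error.

For fixed $m$, Theorem~\ref{uniform} shows that the logarithm of the ratio of the two sides of \eqref{old} is $L(k)+O_m((1+k)^2/N)$. For $\Om$, we use here the function $L$ of $\USp(2N-2)$. This proves the first two assertions. For fixed $k>0$, the same logarithm is
\[
k\sum_{j=m_0}^{m-1}\log\Big(1-\frac j{2N}\Big)+O_k\Big(\frac{1+m}N\Big),
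\]
which tends to zero exactly when $m=o(N^{1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
Fix $d>m$, and let $c_1=m(m-1)/(d(d-1))<1$. We have $F_d\le\prod(1+c_1u_i)$, and $F_d(y/k)^k\to e^{c_1\sum y_i}$ as $k\to\infty$. Substitute $u=y/k$ in the two integrals whose quotient is $R_d$. The region where some $y_i>k$ contributes an exponentially small amount. On the rest, $F_d^k\prod(1+u_i)^{-k}\le e^{-(1-c_1)\sum y_i/2}$. By dominated convergence,
\[
\lim_{k\to\infty}R_d=\frac{\int\Delta(y)^2\prod y_i^be^{-(1-c_1)y_i}\,dy}{\int\Delta(y)^2\prod y_i^be^{-y_i}\,dy}=(1-c_1)^{-d(d-1)/4}.
\]
We proved above that $\log(R_d/R_\infty)=O_m(1/d)$ uniformly in $k$. Letting $d\to\infty$ shows that $R_\infty\to e^{m(m-1)/4}$, and \eqref{bk} gives the first formula.

For the second, take $N=\lceil m/2\rceil$. Then $\Lambda_A^{(m)}(1)/[2N]_m$ equals $1$ or $1-\operatorname{tr}A/(2N)$. This is bounded, and it tends to $1$ in probability because $\operatorname{tr}A$ has bounded second moment. Theorem~\ref{uniform} therefore gives $1\sim b_k(\G,m)(2N)^\theta2^\theta$.
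\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By \eqref{taylor},
\[
\frac{\Lambda_A^{(m_0+2)}(1)}{\Lambda_A^{(m_0)}(1)}=\frac{3^{m_0}}2\Big(B+\sum_i\frac1{x_i}\Big).
\]
So, up to a constant and an exponential factor in $k$, the moment is $\mathcal J(k,k+a)$, where
\[
\mathcal J(k,\nu)=\frac1{n!}\int_{(0,1)^n}\Delta(x)^2\Big(1+\frac1B\sum_i\frac1{x_i}\Big)^k\prod_ix_i^\nu(1-x_i)^a\,dx .
\]
Since $\sum1/x_i\ge\prod x_i^{-1/n}$, this integral is holomorphic on the convex domain
\begin{equation}\label{domain}
\Re k<0,\qquad\Re(\nu-k/n)>-1.
\end{equation}
For real $k<0$ and non-integral $\nu>-1$, Lemma~\ref{hankel} gives
\begin{equation}\label{Jser}
\mathcal J(k,\nu)=\frac{B^{-k}}{\Gamma(-k)}\int_0^\infty t^{-k-1}e^{-Bt}\mathcal D_n(\nu,t)\,dt=\mathcal D_n(\nu,0)\,\Sigma_n(k,\nu).
\end{equation}
Lemma~\ref{conv} justifies the termwise integration. By Selberg's formula, $\mathcal D_n(\nu,0)$ is a constant multiple of $\prod_{j=1}^n\Gamma(\nu+j)/\Gamma(n+\nu+a+j)$. So \eqref{Jser} continues $\mathcal J$ meromorphically to $\C\times(\C\setminus\Z)$. The moment is holomorphic for $\Re k>-\frac12$, and \eqref{Jser} proves \eqref{seriesN} for $-\frac12<k<0$. Hence \eqref{seriesN} gives its meromorphic continuation to $\C\setminus(\Z+\frac12)$.

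On that set, poles can come only from the factors
\begin{equation}\label{poles}
\frac{\Gamma(\delta-k)}{\Gamma(-k)}=\frac{\Gamma\big((r-1)k+ra+\ell\big)}{\Gamma(-k)}.
\end{equation}
These are entire for $r=0$ and $r=1$. For $r\ge2$ their poles are simple, and those outside $\Z+\frac12$ lie in $\mathcal E$ because $\ell\ge r^2$.

We next show that the singularity at $k_0\in\Z+\frac12$ is removable. Let $\nu_0=k_0+a\in\Z$, and consider the connected open set
\[
\mathcal U=\{k:\ \Re k<k_0+1,\ \operatorname{dist}(k,\Z)>\tfrac14\}.
\]
A term of $\Sigma_n(k,\nu)$ can be singular only if $k-\ell-r\nu$ is a nonnegative integer. For $\Re k<k_0+1$ and $\nu$ near $\nu_0$, this forces $r$ to be bounded, by \eqref{ell}, and so forces $k$ to be close to an integer. Thus $\mathcal J$ is holomorphic on $\mathcal U\times\{0<|\nu-\nu_0|<\epsilon\}$ for small $\epsilon$. Its Laurent coefficients in $\nu-\nu_0$ are holomorphic on $\mathcal U$. By \eqref{domain}, those of negative index vanish when $\Re k$ is sufficiently negative, and hence they vanish on all of $\mathcal U$. So $\mathcal J$ is holomorphic near $(k_0,\nu_0)$.

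Finally, combine Lemma~\ref{conv} with the bound $L(k)=O(1/N)$ for bounded complex $k$. It follows that $(2N)^{-\theta-2k}M_k(\G(2N),m)$ tends to the right side of \eqref{seriesb}, locally uniformly off $\mathcal E\cup(\Z+\frac12)$. The maximum principle extends this convergence across $\Z+\frac12$, so the limit is holomorphic there. For $k\ge0$ the limit is $b_k(\G,m)$. By Lemma~\ref{conv} and \eqref{poles}, its singularities in $\mathcal E$ are at most simple poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barnes}]
Write
\[
k_q=-\frac{(q+1)(q+1+a)}q=-\Big(q+2+a+\frac{1+a}q\Big).
\]
Since $1+a\in\{\frac12,\frac32\}$ and $q\ge5$, the reduced denominator of $k_q$ is divisible by $q$, and $-k_q<q+3$.

Suppose that \eqref{poles} has a pole at $k_q$. Then $r\ge2$ and $(r-1)k_q\in\frac12\Z$, so $q$ divides $r-1$. Also
\[
r<\frac{r(r+a)}{r-1}\le\frac{ra+\ell}{r-1}\le-k_q<q+3 .
\]
Hence $r=q+1$, and then $\ell=r^2$. So exactly one term of \eqref{seriesb} can be singular at $k_q$, namely the one with $I=\{0,\dots,q\}$ and $J=\{\nu+1,\dots,\nu+q+1\}$. For this term $\delta-k$ vanishes at $k_q$. Its coefficient $C(I,J)$ is a squared Cauchy determinant times gamma factors, and is finite and nonzero because $\nu\notin\Z$. The factors $g_k$ and $1/\Gamma(-k)$ are also finite and nonzero at $k_q$. Thus $k_q$ is a pole.

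An expression of the kind described in the theorem continues analytically along every path avoiding finitely many progressions $\{k:\alpha k+\beta\in\Z\}$ with $\alpha\ne0$. A progression containing two rational numbers consists of rationals with bounded denominators. So each progression contains only finitely many $k_q$, and some $k_q$ lies in none of them. If the expression agreed with $b_k$ on an interval, then continuation along a path to this point would show that $b_k$ is holomorphic there. This is a contradiction.
\end{proof}

\section{Numerical values}

When $k$ is a positive integer, \eqref{poles} vanishes unless $r=0$ and $\ell\le k$. The series \eqref{seriesb} then terminates, and with $\nu=k+a$ it begins
\[
\Sigma_\infty(k,\nu)=1+\frac k{2\nu}+\frac{k(k-1)}{8(\nu^2-1)}+\frac{k(k-1)(k-2)(\nu^2-2)}{48\nu(\nu^2-1)(\nu^2-4)}+\cdots .
\]
This gives the following values of $b_k=b_k(\G,2)=4^{-k}g_k\Sigma_\infty$, which agree with the tables in \cite{ABPRW}.
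\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\USp}&\multicolumn{3}{c}{\SO}\\
k&g_k&\Sigma_\infty&b_k&g_k&\Sigma_\infty&b_k\\\hline
1&1/2&4/3&1/6&2&2&1\\
2&1/24&152/105&19/5040&2&28/15&7/30\\
3&1/2880&15584/10395&487/59875200&1/3&1664/945&26/2835
\end{array}
\]
By Corollary~\ref{growth}, both columns $\Sigma_\infty$ tend to $\sqrt e=1.6487\ldots$ as $k\to\infty$.

\begin{thebibliography}{99}

\bibitem{ABPRW} S. A. Altu\u{g}, S. Bettin, I. Petrow, Rishikesh and I. Whitehead, \emph{A recursion formula for moments of derivatives of random matrix polynomials}, Q. J. Math. \textbf{65} (2014), 1111--1125.

\bibitem{AB} J. C. Andrade and C. G. Best, \emph{Joint moments of derivatives of characteristic polynomials of random symplectic and orthogonal matrices}, arXiv:2312.04981.

\bibitem{ABKSW} T. Assiotis, T. Bothner, J. P. Keating, N. Simm and F. Wei, \emph{Painlev\'e representations for joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups}, arXiv:2610.29947.

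\bibitem{AGKW} T. Assiotis, M. A. Gunes, J. P. Keating and F. Wei, \emph{Joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups}, Proc. Lond. Math. Soc. \textbf{132} (2026), e70136; arXiv:2508.09910.

\bibitem{AGS} T. Assiotis, M. A. Gunes and A. Soor, \emph{Convergence and an explicit formula for the joint moments of the circular Jacobi $\beta$-ensemble characteristic polynomial}, arXiv:2110.05406.

\bibitem{AKW} T. Assiotis, J. P. Keating and J. Warren, \emph{On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. IMRN (2022).

\bibitem{CD} Y. Chen and D. Dai, \emph{Painlev\'e V and a Pollaczek--Jacobi type orthogonal polynomials}, J. Approx. Theory \textbf{162} (2010), 2149--2167.

\bibitem{CRS} J. B. Conrey, M. O. Rubinstein and N. C. Snaith, \emph{Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function}, Comm. Math. Phys. \textbf{267} (2006), 611--629.

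\bibitem{F} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and III's}, arXiv:1302.1832.

\bibitem{GL} P. Gavrylenko and O. Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, arXiv:1608.00958.

\bibitem{J} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998), 151--204.

\bibitem{KaS} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, American Mathematical Society, 1999.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. \textbf{214} (2000), 91--110.

\end{thebibliography}

\end{document}
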